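\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\sbar}{\overline{s}_p}
\newcommand{\abar}{\overline{\alpha}_p}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}

\title{An elementary proof of the upper bound for the limit regularity in the adaptivity scale of Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Cioica-Licht and Weimar bounded the limit regularity $\abar$ of a set of functions on a bounded Lipschitz domain in the adaptivity scale $B^\alpha_{\tau,\tau}$, $1/\tau=\alpha/d+1/p$, in terms of its limit Sobolev regularity $\sbar$ and one further piece of Besov information. Their argument rests on complex interpolation of quasi-Banach spaces. We prove the same theorem, for all parameters, directly from the definition of the spaces. The tools are a mollifier supported in a cone and the inequalities of H\"older and Young. No interpolation, extension, embedding, or multiplier theorem is quoted, and no maximal functions or wavelets occur. The sharp bounds for the Poisson equation serve as an illustration.
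\end{abstract}

\section{Introduction}\label{sec:intro}

How fast a function on a bounded Lipschitz domain $\Omega\subseteq\R^d$ can be approximated in $L_p(\Omega)$, $1<p<\infty$, is decided by its smoothness. For uniform refinement the relevant spaces are the Sobolev spaces $W^s_p(\Omega)$. For best $N$-term approximation they are the Besov spaces
\begin{equation}\label{eq:scale}
B^\alpha_{\tau,\tau}(\Omega),\qquad \frac1\tau=\frac\alpha d+\frac1p,\quad\alpha>0;\tag{$*$}
\end{equation}
see \cite{DeV}. The possible gain from adaptivity on a set $S(\Omega)\subseteq L_p(\Omega)$ is therefore measured by comparing
\[
\sbar:=\sup\{s>0\mid S(\Omega)\subseteq W^s_p(\Omega)\}
\quad\text{with}\quad
\abar:=\sup\{\alpha>0\mid S(\Omega)\subseteq B^\alpha_{\tau,\tau}(\Omega)\},
\]
where $\tau$ is tied to $\alpha$ by \eqref{eq:scale}.

Lower bounds for $\abar$ in elliptic problems go back to Dahlke and DeVore \cite{DD}. Cioica-Licht and Weimar \cite{CW} found a general upper bound. They obtain it from the theorem of Kalton, Mayboroda, and Mitrea \cite[Theorem~9.4]{KMM} on complex interpolation of Besov spaces on Lipschitz domains, which covers the case $\tau<1$. Of this theorem they need only one consequence: a function in two Besov spaces lies in the intermediate ones. On $\R^d$ this is H\"older's inequality for the dyadic blocks, as is well known. On $\Omega$ there is a real obstacle, because the two assumptions provide two \emph{different} extensions of the function.

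The simplest way around this obstacle that we know in the literature is through the work of Rychkov \cite{Ryc}. One can use either his extension operator, which serves both spaces at once, or his intrinsic characterization by local means; see also \cite{T02,Kem,SY}. Both results require putting a function together from its local means when the integrability is below one or the smoothness is negative. This is the expensive part of their proofs.

The point of this note is that this part can be skipped. If H\"older's inequality is applied to the local means first, then only one function has to be put together, and it has integrability at least one and positive smoothness. In that range Young's inequality and a geometric series suffice. In Section~\ref{sec:main} we state the theorem, compare the proofs, and give ours. Section~\ref{sec:example} revisits the Poisson equation. The appendix contains the definitions and the one estimate on $\R^d$ that we need, with its proof.

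\medskip
\noindent\textbf{Notation.}
We write $\norm{\cdot}_r$ for the quasi-norm of $L_r(\R^d)$, $0<r\le\infty$, and put $1/\infty:=0$. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,\mathrm dx$, and $\Sw$ is the Schwartz space. For a kernel $a\in\Sw$ we set $a_j:=2^{jd}a(2^j\cdot)$, $j\in\N_0$. Constants $C$ may depend on the parameters and on the functions that have been fixed, but never on the levels $j,k$ or on the point $x$.

\section{Main result}\label{sec:main}

Our aim is a direct proof of the following statement.

\begin{theorem}[{Cioica-Licht and Weimar \cite[Theorem~2.1]{CW}}]\label{thm:main}
Let $\Omega\subseteq\R^d$, $d\in\N$, be a bounded Lipschitz domain, $1<p<p_z\le\infty$, and $z\in\R$. Suppose that $S(\Omega)\subseteq L_p(\Omega)$ has $0<\sbar\le\infty$ and lies in $B^t_{p_z,p_z}(\Omega)$ for every $t<z$. Then
\begin{equation}\label{eq:order}
z\le\sbar\le\abar .
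\end{equation}
If, moreover, $z>\mu:=\sbar-d\,(1/p-1/p_z)$, then
\begin{equation}\label{eq:bound}
\abar\le\sbar\cdot\frac{\sbar-\mu}{z-\mu}=\sbar+\sbar\cdot\frac{\sbar-z}{z-\mu}.
\end{equation}
\end{theorem}

All three inequalities come from one inclusion.

\begin{prop}\label{prop:key}
Let $\Omega\subseteq\R^d$ be a bounded Lipschitz domain, $s_0,s_1\in\R$, $0<p_0,p_1\le\infty$, and $0<\theta<1$. Assume that
\[
s:=(1-\theta)s_0+\theta s_1>0
\qquad\text{and}\qquad
\frac1q:=\frac{1-\theta}{p_0}+\frac\theta{p_1}\le1 .
\]
Then $B^{s_0}_{p_0,\infty}(\Omega)\cap B^{s_1}_{p_1,\infty}(\Omega)\subseteq B^s_{r,\infty}(\Omega)$ for all $0<r\le q$.
\end{prop}

Two remarks place the argument before we carry it out.

\begin{remark}[Sources]
Proposition~\ref{prop:key} is not new as a statement, since it follows from \cite{Ryc} and standard embeddings. Kernels supported in a cone go back to Calder\'on \cite{Cal}. The form of the series in Step~3 below, and the idea of telescoping convolution squares, are taken from Rychkov \cite{Ryc}. Raising the order of a mollifier as in Step~1 is an old device of approximation theory. The choice of $\theta$ in the proof of \eqref{eq:bound} is that of \cite{CW}. What we add is the reduction of these ingredients to a short proof that needs nothing else.
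\end{remark}

\begin{remark}[What is saved]
The deduction in \cite{CW} is brief once \cite[Theorem~9.4]{KMM} is granted, and so is the deduction from Rychkov's theorems. The proof below replaces those results too. Even the finite-order version of Rychkov's construction (see \cite[Section~4]{Kem} for an exposition) uses the following, none of which is needed here.
\begin{enumerate}
\item[(i)] A reproducing formula with vanishing moments in \emph{both} kernels. We use the identity $x^2-y^2=(x+y)(x-y)$, and the kernels $c_j$ below have no cancellation.
\item[(ii)] Peetre's maximal function and the characterization of the spaces by local means. We use only the easy upper estimate, Lemma~\ref{lem:means}.
\item[(iii)] Estimates for series in spaces with integrability below one or with negative smoothness. Our series converges absolutely in $L_q$, $q\ge1$.
\item[(iv)] Theorems on pointwise multipliers, to pass from epigraphs to bounded domains. We put the cut-off function on the smooth terms of the series, where Leibniz' rule is enough.
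\end{enumerate}
In return we learn less about the spaces. We neither identify an interpolation space nor obtain a bounded extension operator for the endpoint spaces. Theorem~\ref{thm:main} loses nothing: $z\le0$, $p_z=\infty$, and $\tau<1$ are all covered.
\end{remark}

We now turn to the proofs.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $u$ lie in the intersection, and choose $f^i\in B^{s_i}_{p_i,\infty}(\R^d)$ with $f^i|_\Omega=u$, $i=0,1$. Fix an integer $m>\max\{|s_0|,|s_1|\}$.

Each point of $\overline\Omega$ has a bounded open neighbourhood $U$ and a compact convex set $K\ni0$ with non-empty interior such that
\begin{equation}\label{eq:cone}
(\Omega\cap U)+K+K\subseteq\Omega .
\end{equation}
At an interior point, small balls will do. Near a boundary point, $\Omega$ is the region above the graph of an $L$-Lipschitz function in suitable coordinates $(y',y_d)$, with $L\ge1$. There we take $K=\{y\mid L|y'|\le y_d\le\varepsilon\}$, with $U$ and $\varepsilon$ small. By a finite partition of unity on $\overline\Omega$, it suffices to fix such a pair $U,K$ and $\eta\in C_c^\infty(U)$, and to find $g\in B^s_{r,\infty}(\R^d)$ with $g|_\Omega=\eta u$.

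\medskip
\emph{Step 1: the kernels.}
Take $\psi\in C_c^\infty(\R^d)$ with integral one and support in $-K/m$. Define $a$ by
\[
\widehat a:=1-(1-\widehat\psi\,)^m ,\qquad\text{so that}\qquad \widehat a(\xi)=1+O(|\xi|^m)\quad\text{as }\xi\to0 .
\]
Then $a$ is a linear combination of the first $m$ convolution powers of $\psi$, so it is smooth and supported in $-K$. The kernels
\[
b^{(0)}:=c^{(0)}:=a,\qquad b^{(j)}:=a_j-a_{j-1},\qquad c^{(j)}:=a_j+a_{j-1}\qquad(j\ge1)
\]
are supported in $-K$ as well. We abbreviate them by $b_j$ and $c_j$; for these two letters the subscript is an index and not a dilation. Telescoping gives
\begin{equation}\label{eq:telescope}
\sum_{j=0}^J c_j*b_j=a_J*a_J ,
\end{equation}
and the right-hand side is an approximate identity as $J\to\infty$.

\medskip
\emph{Step 2: H\"older's inequality.}
Put $V:=(\Omega\cap U)+K$. For $y\in V$, the test function $b_j(y-\cdot)$ is supported in $y+K$, which lies in $\Omega$ by \eqref{eq:cone}. So it cannot tell the two extensions apart:
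\[
w_j:=\mathbf 1_V\,(b_j*f^0)=\mathbf 1_V\,(b_j*f^1).
\]
In particular, $|w_j|\le|b_j*f^0|^{1-\theta}\,|b_j*f^1|^\theta$. H\"older's inequality and Lemma~\ref{lem:means} yield
\begin{equation}\label{eq:w}
\norm{w_j}_q\le\norm{b_j*f^0}_{p_0}^{1-\theta}\,\norm{b_j*f^1}_{p_1}^{\theta}\le C\,2^{-js}.
\end{equation}

\medskip
\emph{Step 3: summation.}
Define
\[
g:=\sum_{j=0}^\infty g_j,\qquad g_j:=\eta\cdot(c_j*w_j).
\]
We have $\norm{\partial^\gamma c_j}_1\le C2^{j|\gamma|}$ for each multi-index $\gamma$, and $q\ge1$. Hence Leibniz' rule, Young's inequality, and \eqref{eq:w} give
\begin{equation}\label{eq:g}
\norm{g_j}_q\le C\,2^{-js},\qquad \norm{\Delta^mg_j}_q\le C\,2^{j(2m-s)} .
\end{equation}
As $s>0$, the series converges in $L_q(\R^d)$.

For $x\in\Omega\cap U$, the value $(c_j*w_j)(x)$ involves $w_j$ only on $x+K\subseteq V$. Thus $g_j=\eta\cdot(c_j*b_j*f^0)$ on $\Omega$, and \eqref{eq:telescope} shows that $g|_\Omega=\eta u$.

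Let $\chi^k$ be the dyadic kernels that define the Besov spaces. For $k\ge1$ we have $\chi^k=2^{-2mk}\Delta^m\kappa_k$, where $\kappa\in\Sw$ is given by $\widehat\kappa(\xi)=(-|\xi|^2)^{-m}\phi_1(2\xi)$. Since $0<s<2m$, Young's inequality and \eqref{eq:g} imply
\begin{equation}\label{eq:blocks}
\norm{\chi^k*g}_q\le C\sum_{j<k}2^{-2mk}\norm{\Delta^mg_j}_q+C\sum_{j\ge k}\norm{g_j}_q\le C\,2^{-ks},\qquad k\in\N_0 .
\end{equation}
This says that $g\in B^s_{q,\infty}(\R^d)$ and settles the case $r=q$.

\medskip
\emph{Step 4: the case $r<q$} (needed only for \eqref{eq:order}).
The function $g$ is integrable and supported in a ball $\{|x|\le R\}$. On $\{|x|\le2R\}$, H\"older's inequality and \eqref{eq:blocks} bound the $L_r$ quasi-norm of $\chi^k*g$ by $C2^{-ks}$. For $|x|>2R$, rapid decay gives
\[
|\chi^k*g(x)|\le C\,2^{kd}\,(2^k|x|)^{-\ell}\,\norm g_1
\]
for any fixed $\ell$. With $\ell>\max\{d+s,\,d/r\}$ we obtain the same bound there. Hence $g\in B^s_{r,\infty}(\R^d)$.
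\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the elementary relations \eqref{eq:trivial} and \eqref{eq:sbar} throughout. Taking two equal spaces in Proposition~\ref{prop:key} gives $B^s_{q,\infty}(\Omega)\subseteq B^s_{r,\infty}(\Omega)$ for $s>0$, $q\ge1$, and $r\le q$. With $(q,r)=(p_z,p)$ this shows $z\le\sbar$; for $z\le0$ there is nothing to prove. With $(q,r)=(p,\tau)$ it shows $S(\Omega)\subseteq B^s_{\tau,\infty}(\Omega)\subseteq B^\alpha_{\tau,\tau}(\Omega)$ whenever $0<\alpha<s<\sbar$. This proves \eqref{eq:order}.

Now let $z>\mu$, so that $\sbar<\infty$. Write $\delta:=d\,(1/p-1/p_z)=\sbar-\mu>0$, and note that $z+\delta>\sbar>0$. Let $\alpha>0$ satisfy $S(\Omega)\subseteq B^\alpha_{\tau,\tau}(\Omega)$, and let $-\delta<t<z$. For $\theta:=\delta/(\alpha+\delta)$ we have
\[
\frac{1-\theta}{p_z}+\frac\theta\tau=\frac1p,
\qquad
s:=(1-\theta)t+\theta\alpha=\frac{\alpha\,(t+\delta)}{\alpha+\delta}>0 .
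\]
Proposition~\ref{prop:key} gives $S(\Omega)\subseteq B^s_{p,\infty}(\Omega)$, so $s\le\sbar$. Letting $t\uparrow z$ we find $\alpha(z+\delta)\le\sbar(\alpha+\delta)$, that is,
\[
\alpha\,(z-\mu)\le\sbar\,(\sbar-\mu).
\]
Taking the supremum over $\alpha$ proves \eqref{eq:bound}.
\end{proof}

\section{Example: the Poisson equation}\label{sec:example}

Proposition~\ref{prop:key} also replaces complex interpolation in the principal application of \cite{CW}. Let $d\ge2$, let $\Omega\subseteq\R^d$ be a bounded $C^1$ domain, and let $S(\Omega)$ consist of all $u\in H^1_0(\Omega)$ with $\Delta u\in C^\infty(\overline\Omega)$. Two facts about this set are quoted. First, by \cite{JK} and \cite{DD} (see \cite[Section~3.1]{CW}),
\begin{equation}\label{eq:positive}
S(\Omega)\subseteq B^t_{r,r}(\Omega)\qquad\text{if}\quad 0<\frac1r<\frac{d+1}{d-1}\quad\text{and}\quad0<t<1+\frac1r .
\end{equation}
Second, by \cite[Theorem~1.2(b)]{JK}, the domain can be chosen so that some $u\in S(\Omega)$ has a second derivative outside $L_1(\Omega)$.

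\begin{theorem}[{\cite[Theorem~3.1]{CW}}]
On such a domain, for every $1<p<\infty$,
\[
\sbar=1+\frac1p\qquad\text{and}\qquad\abar=\Big(1+\frac1p\Big)\frac d{d-1}.
\]
\end{theorem}

\begin{proof}
Both lower bounds are contained in \eqref{eq:positive}. Suppose that $S(\Omega)\subseteq B^{s_0}_{p,\infty}(\Omega)$ with $s_0>1+1/p$. Choose $p_1$ with $1<1/p_1<(d+1)/(d-1)$, and $\theta$ with $(1-\theta)/p+\theta/p_1=1$. If $s_1<1+1/p_1$ is close enough to $1+1/p_1$, then $s:=(1-\theta)s_0+\theta s_1>2$. By \eqref{eq:positive} and Proposition~\ref{prop:key}, $S(\Omega)\subseteq B^s_{1,\infty}(\Omega)$. Summing Bernstein's inequality over the dyadic blocks shows that all second derivatives are then integrable, a contradiction. Hence $\sbar=1+1/p$.

Finally, apply Theorem~\ref{thm:main} with $p_z=2p$ and $z=1+1/(2p)$. Here $\sbar-\mu=d/(2p)$ and $z-\mu=(d-1)/(2p)>0$, so \eqref{eq:bound} is the asserted upper bound for $\abar$.
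\end{proof}

\appendix
\section{Appendix: Basics from function space theory}

\subsection{Besov and Sobolev spaces}

The definitions are those used in \cite{CW,T83}. Fix $\phi_0\in C_c^\infty(\R^d)$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge3/2$. Put $\phi_k(\xi):=\phi_0(2^{-k}\xi)-\phi_0(2^{1-k}\xi)$ for $k\ge1$, and let $\chi^k\in\Sw$ have Fourier transform $\phi_k$. Every $f\in\Sw'$ satisfies $f=\sum_{k\ge0}\chi^k*f$ in $\Sw'$.

For $s\in\R$ and $0<r,q\le\infty$, the space $B^s_{r,q}(\R^d)$ consists of all $f\in\Sw'$ with $(2^{ks}\norm{\chi^k*f}_r)_{k\ge0}\in\ell_q$. For $r<\infty$, the space $F^s_{r,q}(\R^d)$ is obtained by taking the $\ell_q$ quasi-norm first and the $L_r$ quasi-norm second. Spaces on $\Omega$ consist of the restrictions to $\Omega$, in the sense of distributions. For $s>0$, the space $W^s_p(\Omega)$ is $F^s_{p,2}(\Omega)$ if $s\in\N$ and $B^s_{p,p}(\Omega)$ otherwise.

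Comparing a single term with the whole sequence, and summing a geometric series, we get
\begin{equation}\label{eq:trivial}
B^s_{r,q}(\Omega)\subseteq B^s_{r,\infty}(\Omega)\subseteq B^t_{r,q}(\Omega),\qquad t<s .
\end{equation}
In the same way, $W^s_p(\Omega)\subseteq B^s_{p,\infty}(\Omega)\subseteq W^t_p(\Omega)$ for non-integer $t\in(0,s)$. Therefore
\begin{equation}\label{eq:sbar}
\sbar=\sup\{s>0\mid S(\Omega)\subseteq B^s_{p,\infty}(\Omega)\}.
\end{equation}

\subsection{Local means}

The following estimate is classical. Its proof is the usual argument based on Nikol'skii's inequality for band-limited functions; cf.\ \cite{Pee} and \cite[Chapter~1]{T83}. We include it so that the proof of Theorem~\ref{thm:main} is complete.

\begin{lemma}\label{lem:means}
Let $0<r\le\infty$, $\sigma\in\R$, and $m\in\N$ with $m>|\sigma|$. Let $a\in\Sw$ satisfy $\widehat a(\xi)=1+O(|\xi|^m)$ as $\xi\to0$. Put $b_0:=a$ and $b_j:=a_j-a_{j-1}$ for $j\ge1$. Then every $f\in B^\sigma_{r,\infty}(\R^d)$ satisfies
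\[
\norm{b_j*f}_r\le C\,2^{-j\sigma},\qquad j\in\N_0 .
\]
\end{lemma}

\begin{proof}
Put $\rho:=\min\{r,1\}$ and $h:=\chi^k*f$. We first show that
\begin{equation}\label{eq:conv}
\norm{N_k*h}_r\le C\,\norm N_\rho\,\norm h_r
\qquad\text{for all $N\in\Sw$ with }\supp\widehat N\subseteq\{|\xi|\le2\},
\end{equation}
with $C$ independent of $N$. For fixed $x$, the Schwartz function $H(y):=N_k(x-y)\,h(y)$ has its spectrum in $\{|\xi|\le2^{k+2}\}$. Fourier inversion gives $\norm H_\infty\le C2^{kd}\norm H_1$. Inserting this into $\norm H_1\le\norm H_\infty^{1-\rho}\norm H_\rho^\rho$ yields
\[
|N_k*h(x)|^\rho\le\norm H_1^\rho\le C\,2^{kd(1-\rho)}\,\big(|N_k|^\rho*|h|^\rho\big)(x).
\]
Since $2^{kd(1-\rho)}\norm{N_k}_\rho^\rho=\norm N_\rho^\rho$, Young's inequality in $L_{r/\rho}$ gives \eqref{eq:conv}.

Next fix two cut-off functions in $C_c^\infty(\{|\xi|<2\})$. The one used for $k=0$ equals $1$ on $\{|\xi|\le3/2\}$. The one used for all $k\ge1$ equals $1$ on $\{1/2\le|\xi|\le3/2\}$ and vanishes near the origin. Call the relevant one $\omega$. Then $b_j*h=N_k*h$, where
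\[
\widehat N(\xi):=\beta(2^{k-j}\xi)\,\omega(\xi),\qquad
\beta:=\begin{cases}\widehat a,&j=0,\\ \widehat a-\widehat a(2\,\cdot),&j\ge1.\end{cases}
\]
Each derivative of $\widehat N$ is bounded by $C2^{-m|j-k|}$. For $k<j$ this holds because $\beta$ vanishes to order $m$ at the origin. For $k>j$ it holds because $\beta\in\Sw$ and $\omega$ vanishes near the origin. For $k=j$ it is clear. Integration by parts now gives $|N(x)|\le C2^{-m|j-k|}(1+|x|)^{-(d+1)/\rho}$, so $\norm N_\rho\le C2^{-m|j-k|}$.

Finally, $b_j*f=\sum_kb_j*\chi^k*f$ pointwise. By \eqref{eq:conv} and $m>|\sigma|$,
\[
\norm{b_j*f}_r^\rho\le\sum_{k\ge0}\norm{b_j*\chi^k*f}_r^\rho\le C\sum_{k\ge0}\big(2^{-m|j-k|}\,2^{-k\sigma}\big)^\rho\le C\,2^{-j\sigma\rho}.\qedhere
\]
\end{proof}

\end{document}
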